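\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\ch}{\mbox{\sc ch}}
\newcommand{\Ot}{\widetilde O}
\newcommand{\Prog}{\textsc{Progression}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\mypara}[1]{\medskip\noindent\textbf{#1}}

\title{Hardness of Convex-Hull Bipartitions in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1991 Mitchell and Wynters studied four ways to split $n$ points in the plane into two subsets: minimize the sum or the maximum of the perimeters, or of the areas, of the two convex hulls. They asked for subquadratic algorithms. Abrahamsen, de Berg, Buchin, Mehr, and Mehrabi found one for the perimeter sum and left the other three problems open. We show that all three are hard.

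Minimizing the maximum perimeter and minimizing the maximum area are NP-hard. If the subsets must be separated by a line, then an $O(n^{2-\eps})$ time algorithm for any of the three problems would detect $k$-term arithmetic progressions in a subset of $\{1,\dots,N\}$ in truly subquadratic time, with an exponent independent of~$k$. For the area sum this also holds without the separation requirement. Unless such an algorithm for progressions exists, the known running times for line partitions are optimal up to subpolynomial factors.
\end{abstract}

\section{Introduction}

Splitting a data set into two clusters is the simplest clustering task, and for points in the plane it is usually a tractable one. The reason is that many cost functions have an optimal solution in which a line separates the two clusters. Capoyleas et al.~\cite{crw} proved this for every monotone function of the diameters or of the radii of the clusters. A set of $n$ points has only $O(n^2)$ such \emph{line partitions}, and the main algorithmic question is whether one can avoid inspecting all of them.

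Here we measure a cluster by its convex hull. Mitchell and Wynters~\cite{mw} introduced four problems of this kind: partition a set $P$ of $n$ points into two subsets so as to minimize the \emph{perimeter sum}, the \emph{perimeter maximum}, the \emph{area sum}, or the \emph{area maximum} of the two hulls. Only the perimeter sum is always minimized by a line partition. Each of the other three problems therefore has two versions, one for line partitions and one for arbitrary partitions. Mitchell and Wynters computed the best line partition in $O(n^3)$ time for the area maximum and in $O(n^2)$ time for the other costs, and they asked whether subquadratic time is possible.

Rokne et al.~\cite{rww} obtained $O(n^2\log n)$ time and linear space for all four line-partition problems. For the two min-max costs, Devillers and Katz~\cite{dk} gave an algorithm whose running time depends on a number of candidate partitions that they expected to be subquadratic, and Segal~\cite{segal} proved an $\Omega(n\log n)$ lower bound. Bae et al.~\cite{bae} minimized the area sum over arbitrary partitions in $O(n^4\log n)$ time. The quadratic barrier was broken by Abrahamsen et al.~\cite{abbmm}, who minimized the perimeter sum in $O(n\log^2 n)$ time. That cost can even be minimized in polynomial time for any number of clusters~\cite{fencing}. The paper~\cite{abbmm} ends by asking whether the other three problems have subquadratic algorithms too. It also observes that no algorithm had been published for the two min-max problems with arbitrary partitions.

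\subsection{Our contribution}

We give a negative answer for each of the three problems, in both versions. Table~\ref{tab} summarizes the results. The first one shows that two clusters in the plane already suffice for NP-hardness.

\begin{theorem}\label{th:np}
Given a set of points in the plane with integer coordinates, it is NP-hard to find a bipartition that minimizes the perimeter maximum. The same holds for the area maximum.
\end{theorem}

The remaining versions can be solved in polynomial time, and we give a fine-grained reduction to them. In the \Prog{} problem we are given sets $X_1,\dots,X_k\subseteq\{1,\dots,N\}$, where $k\geq3$. The question is whether there are integers $\alpha,\beta$ such that $\alpha+\kappa\beta\in X_\kappa$ for all $1\leq\kappa\leq k$. Brute force takes $O(kN^2)$ time.

\begin{theorem}\label{th:fine}
Let $0<\eps\leq1/2$. Suppose that the perimeter maximum, the area maximum, or the area sum can be minimized in $O(n^{2-\eps})$ time, either over line partitions or over arbitrary partitions, for points with integer coordinates of $O(\log n)$ bits. Then \Prog{} can be solved in $O(k^CN^{2-\eps/2})$ time for some constant~$C$.
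\end{theorem}

The $k$-AP Hypothesis of Dudek et al.~\cite{dudek} says that, for a fixed $k\geq 4$, no $O(N^{2-\eps})$ time algorithm detects a nontrivial $k$-term arithmetic progression in a subset of $\{1,\dots,N\}$. This task reduces to $O(\log N)$ instances of \Prog{}, by guessing a bit in which the first two terms differ. Fischer~\cite{fischer} proposed the hypothesis as a basis for lower bounds in geometry after the 3SUM Hypothesis was refuted~\cite{avw}. As other hypotheses have fallen since then~\cite{cimy,fischer2}, we point out that Theorem~\ref{th:fine} needs much less. It gives an $n^{2-o(1)}$ lower bound as long as no \emph{single} exponent below~$2$ works for all $k$, even when a factor polynomial in $k$ is allowed.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\hline
cost & line partitions & arbitrary partitions\\
\hline
perimeter sum & $O(n\log^2n)$ \cite{abbmm} & $O(n\log^2n)$ \cite{abbmm}\\
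perimeter maximum & $O(n^2)$ \cite{mw}, \ $\boldsymbol{n^{2-o(1)}}$ & \textbf{NP-hard}\\
area maximum & $O(n^2\log n)$ \cite{rww}, \ $\boldsymbol{n^{2-o(1)}}$ & \textbf{NP-hard}\\
area sum & $O(n^2)$ \cite{mw}, \ $\boldsymbol{n^{2-o(1)}}$ & $O(n^4\log n)$ \cite{bae}, \ $\boldsymbol{n^{2-o(1)}}$\\
\hline
\end{tabular}
\caption{Bold entries are new. The $n^{2-o(1)}$ lower bounds are conditional on the hardness of \Prog.}\label{tab}
\end{table}

For the area sum, Theorem~\ref{th:fine} follows from the walls-with-holes technique of Gajentaan and Overmars~\cite{go}, used as in~\cite{fischer}, together with an argument that excludes overlapping hulls. The min-max costs are a different matter. For each direction there is essentially one line that balances the two hulls, so the candidates form a one-parameter family, whereas a progression has two parameters. We construct a family of almost $n^2$ lines that all balance the hulls, and we encode both parameters in it. The idea of superimposing many scales to obtain such a family comes from the long monotone paths of Balogh et al.~\cite{balogh}. Pinchasi and Rote~\cite{pr} showed that these paths give almost $n^2$ linearly separable subsets, none containing another. We need in addition that all the subsets have the same area or perimeter, that no other partition is as good, and that arithmetic conditions can be tested on them.

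The construction also has an unconditional consequence. It rules out a truly subquadratic algorithm that lists the balanced line partitions.

\begin{corollary}\label{cor:many}
For every $\eps>0$ there are arbitrarily large sets of $n$ points for which at least $n^{2-\eps}$ line partitions minimize the area maximum, each with two hulls of equal area.
\end{corollary}

Throughout, $\mu(S)$ is either the area or the perimeter of the convex hull $\ch(S)$; the perimeter of a segment is twice its length. Both are monotone under inclusion. If $S$ lies in a fixed bounded region and each point moves by at most $\eta$, then $\mu(S)$ changes by $O(\eta)$. All our reductions leave a gap between yes- and no-instances. We may thus describe point sets with real coordinates, and round and scale them at the end. No exact comparison of sums of square roots is involved.

\section{NP-hardness of the min-max problems}\label{se:np}

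The idea behind Theorem~\ref{th:np} is that a point just outside a crossing of the two hull boundaries can be given to either hull, at a price that we control. With many crossings we can encode the \textsc{Partition} problem. The difficulty is to force the crossings, because uncrossing two hulls tends to make both smaller. We force them with nested levels of points that belong alternately to the two hulls. At each level, a hull has enough budget left for all its own later levels, but not for a single point of the next level.

\subsection{A rigid skeleton}

A \emph{skeleton} consists of one or two \emph{apex} points on the $y$-axis and of \emph{levels} $V_0,\dots,V_I$. Each level is symmetric about the $y$-axis, and all points of $V_{i+1}$ are lower and closer to the axis than all points of $V_i$. Let $A_0$ consist of the apex points and the odd levels, and let $B_0$ consist of the even levels. The set containing $V_i$ is the \emph{owner} of $V_i$. In the right halfplane, let $e_i$ be the segment from the innermost point of $V_i$ to the outermost point of $V_{i+2}$.

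\begin{lemma}\label{le:skeleton}
For either choice of $\mu$ and every $I\geq3$ there are a skeleton and a number $\gamma=2^{-O(I^2)}$ such that $\mu(A_0)=\mu(B_0)=:\tau_0$ and the following hold.
\begin{enumerate}
\item[(i)] Every level point is a vertex, and every $e_i$ is an edge, of the hull of its owner.
\item[(ii)] Every bipartition of $A_0\cup B_0$ other than $\{A_0,B_0\}$ has a part $S$ with $\mu(S)\geq\tau_0+\gamma$.
\end{enumerate}
The skeleton lies in a fixed bounded region, the level points have rational coordinates with $O(I^2)$ bits, and the apex points can be approximated in polynomial time.
\end{lemma}

\begin{proof}
Let $Q_i$ be the hull of the points that the owner of $V_i$ has in levels $0,\dots,i$, together with the apex points if $i$ is odd. Property~(ii) follows by induction on the levels from two claims.
\begin{enumerate}
\item[(a)] If both parts have measure less than $\tau_0+\gamma$, then one contains $V_0$ and the other contains the apex points.
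\item[(b)] We have $\mu(Q_i\cup\{p\})\geq\tau_0+\gamma$ for all $i<I$ and $p\in V_{i+1}$.
\end{enumerate}
Let $\lambda$ be a sufficiently large absolute integer constant. The constants hidden below do not depend on $\lambda$, $i$, or $I$.

\mypara{Perimeter.}
Put $x_i:=\lambda^{-i^2}$, $\rho_i:=x_{i+1}/x_i=\lambda^{-2i-1}$, and $h_i:=x_{i+1}^4$. Then
\[
x_{i+2}/x_i=\rho_i^2/\lambda^2,\qquad h_{i+1}/h_i\leq\rho_i^2/\lambda^2,\qquad h_i/x_i\leq\rho_i^4 .
\]
The level $V_i$ consists of the two points $(\pm x_i,-h_0-\dots-h_{i-1})$, and there is one apex $(0,Z)$. The slope of $e_i$ is $(1+O(1/\lambda))h_i/x_i$, and $h_i/x_i$ drops by a factor of at least $\lambda$ per level. This gives~(i). We have $\mu(B_0)=4+O(1/\lambda)$, and we choose $Z=2+O(1/\lambda)$ such that $\mu(A_0)=\mu(B_0)$. A set containing the apex and a point of $V_0$ has perimeter at least $2\sqrt{1+Z^2}>4.4$, which proves~(a).

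The bottom edge of $Q_i$ has length $2x_i$. The later points of the owner satisfy $|x|\leq x_{i+2}$ and lie at most $D:=h_i+h_{i+1}+\cdots$ below this edge. Enclosing them in a trapezoid attached to the edge, we get
\[
\tau_0-\mu(Q_i)\ \leq\ \frac{D^2}{x_i-x_{i+2}}\ =\ \frac{h_i^2}{x_i}\bigl(1+O(\rho_i^2/\lambda^2)\bigr).
\]
By the slope estimate above, a point $p\in V_{i+1}$ sees only the bottom edge of $Q_i$. Hence
\[
\mu(Q_i\cup\{p\})-\mu(Q_i)\ =\ \frac{h_i^2}{2}\Bigl(\frac1{x_i-x_{i+1}}+\frac1{x_i+x_{i+1}}\Bigr)\bigl(1-O(\rho_i^8)\bigr)\ \geq\ \frac{h_i^2}{x_i}\bigl(1+\rho_i^2-O(\rho_i^8)\bigr).
\]
The second quantity exceeds the first by at least $h_i^2\rho_i^2/(2x_i)$, which proves~(b).

\mypara{Area.}
Here the area added over one edge depends only on the depth of the new point, so we make the points of $V_{i+1}$ see a second edge. Put $h_i:=\lambda^{-2i-1}$, $c_0:=0$, and $c_{i+1}:=c_i+h_i/2$. The level $V_i$ consists of the four points with $|x|\in\{\lambda^{-i},2\lambda^{-i}\}$ on the graph of
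\[
f_i(x):=c_i+\lambda^{-i}|x|.
\]
All points of levels $i+1,i+2,\dots$ have height $c_i+h_i/2+O(h_i/\lambda)$. So $V_{i+1}$ lies at least $h_i/2-O(h_i/\lambda)$ below the graph of $f_i$, and all later levels lie strictly above it. The slope of $e_i$ is therefore strictly between $\lambda^{-i-2}$ and $\lambda^{-i}$. This gives~(i).

The apex points are $(0,\lambda)$ and $(0,Z)$. We have $\mu(B_0)=4+O(1/\lambda)$, and we choose $Z=2\lambda+O(1)$ such that $\mu(A_0)=\mu(B_0)$. A triangle formed by an apex and two points of $V_0$, or by both apex points and one point of $V_0$, has area at least $\lambda/2-O(1)$. So the two apex points are in the same part, and this part avoids $V_0$. This proves~(a).

The bottom edge of $Q_i$ has length $2\lambda^{-i}$. All later levels lie $D+O(h_i/\lambda)$ below it, where $D:=(\lambda-1/2)h_i$. By~(i), the hull of the owner is covered by $Q_i$ and a trapezoid of this height whose parallel sides have lengths $2\lambda^{-i}$ and $4\lambda^{-i-2}$. Hence
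\[
\tau_0-\mu(Q_i)\ \leq\ \lambda^{-i}\bigl(D+O(h_i/\lambda)\bigr).
\]
A point $p\in V_{i+1}$ sees the bottom edge of $Q_i$. It also sees the adjacent edge on its own side, which lies on the graph of $f_i$ and has horizontal extent $\lambda^{-i}$. The triangles that $p$ spans with these two edges have disjoint interiors, so
\[
\mu(Q_i\cup\{p\})-\mu(Q_i)\ \geq\ \lambda^{-i}\bigl(D+h_i/4-O(h_i/\lambda)\bigr).
\]
The second quantity exceeds the first by at least $\lambda^{-i}h_i/5$, which proves~(b).
\end{proof}

\subsection{The reduction}

\begin{proof}[Proof of Theorem~\ref{th:np}]
We reduce from \textsc{Partition}~\cite{karp}: given positive integers $a_0,\dots,a_{\nu-1}$ with even sum $\Sigma$, decide whether some of them sum to $\Sigma/2$. Take the skeleton with $I:=2\nu+1$.

By~(b), the level $V_{i+1}$ is outside the hull of the owner of $V_i$. So its right points lie strictly below $e_i$. Likewise the right points of $V_{i+2}$ lie strictly below $e_{i+1}$. It follows that $e_i$ and $e_{i+1}$ cross in their relative interiors. For $0\leq j<\nu$ we put a point $p_j$ close to the crossing of the edge $e_{2j}$ of $\ch(B_0)$ with the edge $e_{2j+1}$ of $\ch(A_0)$, outside both hulls. Its distances to the lines through the two edges can be prescribed independently.

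Suppose the crossing divides an edge into pieces of lengths $s_1$ and $s_2$, and $p_j$ is at distance $t$ from the line through this edge. Then $p_j$ adds $(s_1+s_2)t/2$ to the area of the hull. It adds $(1/s_1+1/s_2)t^2/2$ to the perimeter, up to a relative error of the order of the distance from $p_j$ to the crossing divided by $\min(s_1,s_2)$. For a small $\eta>0$, we choose the two distances such that the relevant expression equals $\eta a_j$ for both edges.

The points $p_j$ use different edges. So if $\eta$ is small enough, adding any of them to either hull leaves all old vertices on the boundary, and their contributions add up. For every set $W$ of indices and $S\in\{A_0,B_0\}$ we then have
\[
\Bigl|\,\mu\bigl(S\cup\{p_j:j\in W\}\bigr)-\tau_0-\eta\sum_{j\in W}a_j\,\Bigr|\ \leq\ \eta/10 .
\]
We also require $\eta\Sigma<\gamma$. All lengths and angles involved are at least $2^{-\mathrm{poly}(\nu)}$, so we can take $\eta=2^{-\mathrm{poly}(\nu,\log\Sigma)}$.

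A yes-instance gives a partition in which both parts have measure at most $\tau_0+\eta(\Sigma/2+1/10)$. Conversely, suppose both parts have measure at most $\tau_0+\eta(\Sigma/2+1/2)$. By Lemma~\ref{le:skeleton}(ii) one part contains $A_0$ and the other contains $B_0$. The numbers $a_j$ in each part then sum to less than $\Sigma/2+1$, so both sums equal $\Sigma/2$. The gap is $2\eta/5$, and rounding to polynomially many bits completes the proof.
\end{proof}

\section{Line partitions with min-max cost}\label{se:line}

We now prove the following reduction, for both choices of $\mu$.

\begin{theorem}\label{th:reduction}
For every $\eps>0$ there is a constant $C$ with the following property. From an instance of \Prog{} we can construct, in $O(k^CN^{1+\eps})$ time, a set $P\subset[-1,1]\times[-2,2]$ and numbers $\tau$ and $\delta\geq|P|^{-C}$ such that
\begin{itemize}
\item for a yes-instance, some line partition $(A,B)$ of $P$ has $\max(\mu(A),\mu(B))\leq\tau+\delta$, and the separating line has distance at least $\delta$ from $P$;
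\item for a no-instance, every partition $(A,B)$ of $P$ has $\max(\mu(A),\mu(B))>\tau+3\delta$.
\end{itemize}
\end{theorem}

Rounding to a grid of width a small constant times $\delta$ preserves the gap and the separating line. Applying Theorem~\ref{th:reduction} with $\eps/4$ therefore proves Theorem~\ref{th:fine} for the two min-max costs.

In outline, the two hulls will face each other like the halves of an hourglass. The separating line passes through nested pairs of vertical walls. Certain pairs allow it to be tilted in one of $m$ ways, each time by a much smaller angle than before. The walls of such a pair are symmetric about the center of the tilt, so that each hull gains on one side what it loses on the other. After all tilts there are about $N^2$ possible lines. Nevertheless they meet each wall in only about $N$ points, because different tilts have the same effect there.

We fix integer constants $b$ and $L>s:=2^b$, depending on $\eps$, and a large integer $m\geq k$. Put
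\[
T:=m^{12},\qquad K:=\lceil\log m\rceil,\qquad \Lambda:=T^{2s},\qquad [m]:=\{0,\dots,m-1\}.
\]
Asymptotic notation refers to $m\to\infty$ with $b$ and $L$ fixed, uniformly in $k\leq m$. The notation $\Ot$ hides powers of $K$.

\subsection{A family of lines with few heights}

For $1\leq q\leq b$ let $s_q:=2^{q-1}$ and $Z_q:=T^{s_1}+\dots+T^{s_q}$, and let $Z_0:=0$. Let $E_b$ be a negative integer constant, fixed below, and let $E_{q-1}:=E_q+2Ls_q+s$. \emph{Block} $q$ consists of $2L$ linear functions, two for each exponent $e\in\{E_q+2s_q h: 0\leq h<L\}$:
\[
\begin{array}{lll}
\text{type $u$:} & x\mapsto T^ex, & \text{with \emph{scale} $T^e$ and root $0$;}\\[1mm]
\text{type $v$:} & x\mapsto T^e(Z_qx-1), & \text{with \emph{scale} $T^{e+s_q}$ and root $1/Z_q$.}
\end{array}
\]
Number all these functions $\varphi_1,\dots,\varphi_{2bL}$ by decreasing scale $t_1>\dots>t_{2bL}=T^{E_b}$. Block~1 comes first, $T\leq t_i/t_{i+1}\leq\Lambda$, and $\varphi_i$ has slope $t_i(1+O(1/T))$. A \emph{digit vector} $d\in[m]^{2bL}$ defines the line
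\[
\ell^d:=\sum_i d_i\varphi_i .
\]

Next we define a constant number of \emph{stages} $0,\dots,J$. Stage $j$ has a \emph{radius} $R_j$, an \emph{angle} $\theta_j$, and two \emph{gates} $l_j<r_j$, which are $x$-coordinates. We write $g_j:=\theta_jR_j$. In order, the stages are as follows.
\begin{itemize}
\item Stage $0$ has gates $\pm1$, radius $1$, and angle $2$.
\item Stages $j=1,\dots,F$, where $T^{-F}=Tt_1$, have gates $\pm K^{-j}$, radius $K^{-j}$, and angle $T^{-j}$.
\item For $i=1,\dots,2bL$, the function $\varphi_i$ has a \emph{guide}, a \emph{choice}, and a \emph{shield} stage, with angles $m^8t_i$, $t_i/m$, and $t_i/m^2$. The $6L$ stages of block $q$ receive the numbers $\rho=K^{6L},\dots,K^2,K$ in this order. Such a stage has radius $\rho T^{-s_q}$ and gates $1/z$ for
\[
z=Z_{q-1}+\frac{T^{s_q}}{c\pm\rho},
\]
where $c=0$ if $\varphi_i$ has type $u$ and $c=1$ if it has type $v$.
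\item Stage $J$ has radius $2T^{-s}$, angle $T^{E_b}/m^3$, and gates $1/z$ for $z=Z_b\pm T^s/2$.
\end{itemize}
Finally there are $k$ \emph{test positions} $x_\kappa:=1/(Z_b-\kappa T^s)$, for $1\leq\kappa\leq k$. They satisfy $R_J/(2k)\leq|x_\kappa|\leq(1/2+o(1))R_J$.

The definitions give, for all $j\geq1$,
\begin{equation}\label{eq:nested}
l_j=-(1+o(1))R_j,\quad r_j=(1+o(1))R_j,\quad R_j=o(R_{j-1}),\quad m\leq\theta_{j-1}/\theta_j\leq\Lambda .
\end{equation}
Since $Z_{q-1}/T^{s_q}=O(1/T)$, the gates of each stage $j$ of $\varphi_i$ are almost symmetric about the root $c_i$ of $\varphi_i$:
\begin{equation}\label{eq:sym}
l_j=c_i-R_j+\Ot(R_j/T),\qquad r_j=c_i+R_j+\Ot(R_j/T).
\end{equation}
Let $\ell^d_j$ be the sum of those terms $d_i\varphi_i$ whose choice stage is at most $j$. For every other term we have $\theta_j\geq m^8t_i$ and $|\varphi_i|=O(t_iR_j)$ on $[l_j,r_j]$. Thus
\begin{equation}\label{eq:tail}
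\ell^d-\ell^d_j=o(g_j)\quad\text{on }[l_j,r_j].
\end{equation}
Put $\delta:=\theta_J^2R_J^2/m$. The ratio $t_1/T^{E_b}$ does not depend on $E_b$, so we can fix $E_b$ such that
\begin{equation}\label{eq:flat}
(m^8t_1)^4=o(\delta)\qquad\text{and}\qquad mt_1=o(1/\Lambda).
\end{equation}

For a gate $x$ of stage $j\geq1$, let $H(x)$ be the set of heights $\ell^d_{j-1}(x)$ over all digit vectors~$d$. For a test position, let $H(x_\kappa)$ be the set of heights $\ell^d(x_\kappa)$. Put $M:=m^{b(L-s)}$.

\begin{lemma}\label{le:heights}
The sets $H(x)$ have the following properties.
\begin{enumerate}
\item[(i)] Each has size $\Ot\bigl(k^{b(L+s)}m^{(b+1)L+bs}\bigr)$.
\item[(ii)] Distinct elements of $H(x)$ differ by more than $6\theta_{j-1}R_j$ if $x$ is a gate of stage $j$, and by more than $g_J$ if $x$ is a test position.
\item[(iii)] There is a map $d\mapsto(\alpha(d),\beta(d))$ from the digit vectors onto $\mathbb Z_M\times\mathbb Z_M$ such that, for each $\kappa$, the height $\ell^d(x_\kappa)$ determines $\alpha(d)+\kappa\beta(d)$.
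\end{enumerate}
\end{lemma}

\begin{proof}
Write $x=1/z$. For a function $\varphi$ of block $q$ with exponent $e$, the quotient $\varphi(x)/x$ is $T^e$ for type $u$ and $T^e(Z_q-z)$ for type $v$.

Suppose that $x$ is a gate of a stage after block $q$, or a test position. Then $Z_q-z$ is a linear combination of $T^{s_{q+1}},\dots,T^{s_b},T^s$. Its coefficients have absolute value at most $k$ and a common denominator $Q=\Ot(1)$, which depends only on $x$. All these exponents are multiples of $2s_q$. So the contribution of block $q$ to $\ell^d(x)/x$ is a combination of powers $T^e$ with
\[
e\equiv E_q\pmod{2s_q}\qquad\text{and}\qquad E_q\leq e<E_q+2Ls_q+s .
\]
There are at most $L+s$ such powers, and each coefficient is a multiple of $1/Q$ of absolute value $O(km)$. Hence the contribution takes $\Ot((km)^{L+s})$ values. If $x$ is itself a gate of some block, then this block contributes at most $m^{2L}$ values and later blocks contribute nothing. Multiplying these bounds proves~(i).

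At a gate of block $q$, the number $Z_q-z$ is an integer multiple of $T^{s_q}/Q$. So in all cases above, $\varphi_i(x)/x$ is an integer multiple of $t_i/Q$. If $\varphi_i$ is the last function occurring in $\ell^d_{j-1}$, then $H(x)$ consists of multiples of $t_ix/Q$, while $\theta_{j-1}\leq t_i/m$. (If no function occurs, then $H(x)=\{0\}$.) At a test position $Q=1$, and $T^{E_b}|x_\kappa|\geq T^{E_b}R_J/(2m)>g_J$. This proves~(ii).

For (iii), write $\ell^d(x_\kappa)/x_\kappa=U+\kappa V$ with
\[
U:=\sum_{\text{type }u}d_iT^e-\sum_{\text{type }v}d_iT^e(Z_b-Z_q),\qquad V:=T^s\sum_{\text{type }v}d_iT^e,
\]
where $e$ and $q$ are the exponent and the block of $\varphi_i$. We regard $U$ and $V$ as Laurent polynomials in $T$. The coefficients of $U+\kappa V$ are integers of absolute value $O(km)<T/2$, so its value determines them.

Call the $b(L-s)$ exponents $E_q+2s_qh$ with $s\leq h<L$ \emph{central}, and number them from~$0$. Define a linear map $\pi$ to $\mathbb Z_M$ by multiplying the coefficient at the $n$th central exponent by $m^n$ and summing over $n$. Let $\alpha(d):=\pi(U)$ and $\beta(d):=\pi(V)$. The central coefficients of $V$ are distinct digits of type $v$, so we can choose them to get any value of $\beta$. The central coefficients of $U$ are distinct digits of type $u$ plus terms that depend only on digits of type $v$. So we can then get any value of $\alpha$.
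\end{proof}

\subsection{The point set}

\noindent\textbf{Step 1: Balancing the hulls.}
For a digit vector $d$ and a gate $x$ of stage $j$, the \emph{upper vertex} is $(x,\ell^d_j(x)+g_j)$ and the \emph{lower vertex} is $(x,\ell^d_j(x)-g_j)$. There is one exception. At the left gate of the choice stage of $\varphi_i$ we add \emph{shifts} $\xi_i^+(d_i)$ and $\xi_i^-(d_i)$ to these two heights. The shifts will satisfy
\begin{equation}\label{eq:shift}
\xi_i^\pm(0)=0\qquad\text{and}\qquad \xi_i^\pm(d_i)=O(g_j/m^5).
\end{equation}
It is essential that they depend on $d_i$ alone, because the height of a line at a gate does not reveal the earlier digits.

Let $A^d$ be the hull of the upper vertices and $B^d$ the hull of the lower vertices. By \eqref{eq:nested}, \eqref{eq:tail}, and \eqref{eq:shift}, the vertices of stage $j$ are at vertical distance $(1+o(1))g_j$ from $\ell^d$. So the slope of a segment joining stage $j-1$ to stage $j$ differs from that of $\ell^d$ by $(1+o(1))\theta_{j-1}$, and the segment between the two upper (or lower) vertices of stage $J$ is parallel to $\ell^d$. Hence both chains are strictly convex, and $\ell^d$ passes between them. Let $\tau:=\mu(A^0)=\mu(B^0)$, where $0$ is the zero vector.

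\begin{lemma}\label{le:balance}
The shifts can be chosen, subject to \eqref{eq:shift}, such that $\mu(A^d)$ and $\mu(B^d)$ are within $\delta$ of $\tau$ for all $d$. For the area they are equal to $\tau$.
\end{lemma}

\begin{proof}
Let $G$ be the piecewise linear function with value $g_j$ at the gates of stage $j$. Fix $i$. Let $l',l,l''$ be the left gates of the guide, choice, and shield stages of $\varphi:=\varphi_i$, and let $r',r$ be the right gates of the first two. Let $t:=t_i$. We write $R,g$ for the parameters of the choice stage and $R',g',\theta'$ for those of the guide stage. Thus $g=tR/m$ and $\theta'=m^8t$.

Let $\psi$ be the continuous function that equals $\varphi$ on $[l,r]$, vanishes outside $(l',r')$, and is linear on the two remaining intervals. Let $\chi$ be the hat function that is $1$ at $l$ and vanishes outside $(l',l'')$. Put $\eta_i^\pm:=d_i\psi+\xi_i^\pm(d_i)\chi$. The lower boundary of $A^d$ is the graph of $G+\sum_i\eta_i^+$, and the upper boundary of $B^d$ is the graph of $-G+\sum_i\eta_i^-$.

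For the area it suffices that $\int\eta_i^\pm=0$. By \eqref{eq:sym},
\[
\int\psi=\tfrac12\bigl(\varphi(l)(r-l')+\varphi(r)(r'-l)\bigr)=\Ot(tRR'/T),\qquad \int\chi=\Theta(R').
\]
So the shifts $-d_i\int\psi/\int\chi=\Ot(mtR/T)$ satisfy \eqref{eq:shift}.

For the perimeter, write $\ip{f_1}{f_2}:=\int f_1'f_2'$, with the integral taken between the gates of the first guide stage. The boundaries depend on $d$ only in this interval, and there they have slope $O(m^8t_1)$. By \eqref{eq:flat}, the length of such a boundary $f$ is a constant plus $\ip ff/2+o(\delta)$. For $i<i'$, the function $\eta_i^\pm$ is linear on an interval containing the support of $\eta_{i'}^\pm$, so $\ip{\eta_i^\pm}{\eta_{i'}^\pm}=0$. (This is the familiar orthogonality of nested hat functions.) It therefore suffices to let $\xi_i^\pm(d_i)$ be a root of
\[
p(\xi):=\pm2\ip{G}{d_i\psi+\xi\chi}+\ip{d_i\psi+\xi\chi}{d_i\psi+\xi\chi}.
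\]
Since $G(l)=G(r)$, we get from \eqref{eq:sym} that
\[
\ip G\psi=-(g'-g)\Bigl(\frac{\varphi(l)}{l-l'}+\frac{\varphi(r)}{r'-r}\Bigr)=\Ot(\theta'tR/T).
\]
Furthermore $\ip G\chi=-(1+o(1))\theta'$, $\ip\psi\psi=O(t^2R)$, $\ip\psi\chi=O(t)$, and $\ip\chi\chi=O(1/R)$. Hence $p(0)=O(m^2t^2R)$, and $p'(\xi)=\mp(2+o(1))\theta'$ for $|\xi|\leq g$. So $p$ has a root of absolute value $O(m^2t^2R/\theta')=O(g/m^5)$. For $d_i=0$ this root is $0$.
\end{proof}

\mypara{Step 2: Building the walls.}
We put into $P$ the \emph{top row} $(\pm1,2),(\pm1/3,2)$ and the \emph{bottom row} $(\pm1,-2),(\pm1/3,-2)$. These include the vertices of stage $0$.

For each gate $x$ of a stage $j\geq1$ and each $y\in H(x)$, the \emph{window} of $y$ is the vertical segment of length $6\theta_{j-1}R_j$ centered at $(x,y)$. The windows are disjoint by Lemma~\ref{le:heights}(ii). For each $d$ with $\ell^d_{j-1}(x)=y$, the open segment between the lower and upper vertex of $d$ at $x$ is an \emph{opening} of this window. It has length $(2+o(1))g_j$.

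If $j$ is not a choice stage, the window has one opening. If $j$ is the choice stage of $\varphi_i$, it has $m$ openings, one for each value of $d_i$. They are disjoint and lie inside the window, because $|\varphi_i(x)|=(1+o(1))mg_j$ and $\theta_{j-1}R_j=m^9g_j$.

We put into $P$ the endpoints of all windows and openings. We then add points to each window, outside the openings, until consecutive points that do not bound an opening are at most $g_j$ apart. By \eqref{eq:nested}, $O(\Lambda)$ points per window suffice.

\mypara{Step 3: Blocking the wrong lines.}
By Lemma~\ref{le:heights}(iii), each $y\in H(x_\kappa)$ determines a residue $\alpha+\kappa\beta$ modulo $M$. If this residue is not represented in $X_\kappa$, we put the \emph{blocker} $(x_\kappa,y)$ into $P$. This completes the construction. All points outside the two rows are within $o(1)$ of the origin.

\subsection{Correctness}

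\begin{lemma}\label{le:complete}
If $\ell^d$ contains no blocker, then it splits $P$ into two sets with hulls $A^d$ and $B^d$, and its distance from $P$ is at least $\delta$.
\end{lemma}

\begin{proof}
At each gate of a stage $j\geq 1$, the line passes through the opening that belongs to $d$. The endpoints of this opening are in $P$, and all other points at the gate lie above or below the opening. By Lemma~\ref{le:heights}(ii), every blocker is at vertical distance more than $g_J$ from the line. So every point above the line is in $A^d$, and every point below it is in $B^d$. The distance from the line to these polygons is at least $(1-o(1))g_J>\delta$.
\end{proof}

\begin{lemma}\label{le:sound}
Let $(A,B)$ be any partition of $P$ with $\mu(A),\mu(B)\leq\tau+3\delta$. After possibly exchanging $A$ and $B$, there is a digit vector $d$ such that $A$ contains all its upper vertices, $B$ contains all its lower vertices, and $\ell^d$ contains no blocker.
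\end{lemma}

\begin{proof}
We first show that each part contains one of the two rows. The polygon $A^0$ is within $o(1)$ of the triangle spanned by the top row and the origin. For the perimeter this gives $\tau=2+2\sqrt5+o(1)$, whereas a set meeting both rows has perimeter at least $8$. For the area it gives $\tau=2+o(1)$. If both parts meet both rows, then in each row their widths add up to at least $4/3$, so one part has area at least $8/3$. Otherwise one part contains a whole row. It avoids the other row, since it would otherwise have area at least $4$. So we may assume that $A$ contains the top row and $B$ the bottom row.

We proceed by induction on the stages. Suppose that $A$ and $B$ contain the upper and lower vertices of some $d$ in all stages before $j$. We may assume that all digits with choice stage at least $j$ are zero. Let $\ell:=\ell^d=\ell^d_{j-1}$. Its slope $a$ satisfies $|a|=O(mt_1)=o(1/\Lambda)$. We measure heights vertically from $\ell$. We drop the index $j$, and use primes for stage $j-1$. Put $w:=R'$ for the area and $w:=\theta'$ for the perimeter. In both cases $\delta=o(wg)$.

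\mypara{The price of moving a vertex.}
Let $\Phi^+(y_l,y_r)$ be the measure of the hull of the upper vertices of the stages before $j$ and of two points at the gates $l$ and $r$ with heights $y_l$ and $y_r$. Define $\Phi^-$ in the same way with the lower vertices. Both functions are convex for heights in the range of the windows. For the perimeter this follows from Cauchy's formula, because the support function of the hull is a maximum of affine functions of $(y_l,y_r)$. For the area it holds because the extent of the hull on each vertical line is such a maximum.

For $|y_l|,|y_r|\leq g$, all the points used are hull vertices, so $\Phi^\pm$ is smooth. Write its gradient at $(0,0)$ as $\mp(w_l^\pm,w_r^\pm)$. We claim that for $x\in\{l,r\}$,
\begin{equation}\label{eq:weights}
w_x^\pm=\Theta(w),\qquad w_x^+-w_x^-=o(w\theta/\theta'),
\end{equation}
and that if $j$ is a choice stage, then
\begin{equation}\label{eq:equal}
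w_l^+/w_r^+=1+o(1/m).
\end{equation}
For the area, $w_l^\pm=(r-l')/2$ and $w_r^\pm=(r'-l)/2$, so the claims follow from \eqref{eq:nested} and \eqref{eq:sym}.

For the perimeter, let $\Gamma(y):=\sqrt{1+y^2}$. Each $w_x^\pm$ is the difference between the values of $\Gamma'$ at the slopes of two adjacent edges. As $\Gamma''$ is even and Lipschitz,
\[
w_x^\pm=\Gamma'(\sigma_x^\pm)+O(|a|\theta').
\]
Here $\sigma_x^\pm=(1+o(1))\theta'$ is the vertical distance from $\ell$ to the adjacent vertex of stage $j-1$, divided by the distance between the two gates. We have $|a|\theta'=o(\theta)$ by \eqref{eq:nested}. Moreover $\sigma_x^+=\sigma_x^-$ unless $j-1$ is a choice stage. In that case $j$ is a shield stage, so $\theta=\theta'/m$, and \eqref{eq:shift} gives $\sigma_x^+-\sigma_x^-=O(\theta'/m^5)=o(\theta)$. This proves \eqref{eq:weights}. If $j$ is a choice stage, then $\sigma_l^+/\sigma_r^+=(r'-r)/(l-l')=1+\Ot(1/T)$ by \eqref{eq:sym}, which proves \eqref{eq:equal}.

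\mypara{The remaining budget.}
The vertices of $d$ in stage $j$ have heights $\pm g$. We have
\[
\Phi^\pm(\pm g,\pm g)=\Phi^\pm(0,0)-(w_l^\pm+w_r^\pm)g+o(wg),
\]
since the second-order term is zero for the area and $O(g^2/R')$ for the perimeter. Between $l$ and $r$, the boundaries of $A^d$ and $B^d$ are the graphs of $\ell\pm G$, with $0<G\leq g$ and $|G'|=O(\theta)$. So the later stages add only $O(gR)$ to the area and $O(\theta^2R)$ to the perimeter, which is $o(wg)$. By Lemma~\ref{le:balance},
\begin{equation}\label{eq:budget}
\tau+3\delta\ \leq\ \Phi^\pm(0,0)-(w_l^\pm+w_r^\pm)g+o(wg).
\end{equation}

\mypara{Both windows are split at openings.}
Consider the windows centered on $\ell$ at the gates $l$ and $r$. Suppose $B$ contains the top point of the left one, at height $3\theta'R$. The segment from this point to the lower vertex at $r'$ has height $(1+o(1))\theta'R>0$ at $r$. So $\ch(B)$ contains the points of height $0$ at both gates, and $\mu(B)\geq\Phi^-(0,0)$. This contradicts \eqref{eq:budget}. By the symmetric arguments, the top points of both windows are in $A$ and their bottom points are in $B$.

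Hence the window at $x\in\{l,r\}$ has two consecutive points, of heights $y_x^+>y_x^-$, with the upper one in $A$ and the lower one in $B$. By monotonicity and convexity,
\[
\mu(A)\geq\Phi^+(0,0)-\sum_xw_x^+y_x^+,\qquad \mu(B)\geq\Phi^-(0,0)+\sum_xw_x^-y_x^- .
\]
We combine this with \eqref{eq:budget}. Since $|y_x^-|+g=O(\theta'R)$, by \eqref{eq:weights} we may replace $w_x^-$ by $w_x^+$ at a cost of $o(wg)$. We obtain
\begin{equation}\label{eq:two}
\sum_xw_x^+(y_x^+-g)\geq-o(wg),\qquad \sum_xw_x^+(y_x^-+g)\leq o(wg).
\end{equation}
Subtracting gives $\sum_xw_x^+(y_x^+-y_x^--2g)\geq-o(wg)$. The difference $y_x^+-y_x^-$ is $(2+o(1))g$ for an opening and at most $g$ otherwise. So both pairs bound openings. If $j$ is not a choice stage, this completes the inductive step.

If $j$ is the choice stage of $\varphi_i$, let the two openings belong to the digit values $n_l$ and $n_r$. Both $y_x^+-g$ and $y_x^-+g$ equal $n_x\varphi_i(x)+o(g)$, so \eqref{eq:two} gives
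\[
w_l^+n_l\varphi_i(l)+w_r^+n_r\varphi_i(r)=o(wg).
\]
By \eqref{eq:sym} and \eqref{eq:equal}, the left-hand side is $w_r^+\varphi_i(r)(n_r-n_l+o(1))$, and $w_r^+\varphi_i(r)=\Theta(mwg)$. Hence $n_l=n_r$. We let $d_i$ be this value, which completes the inductive step.

\mypara{Blockers.}
After stage $J$ we have $\ch(A)\supseteq A^d$ and $\ch(B)\supseteq B^d$, and both polygons have measure at least $\tau-\delta$. A blocker on $\ell^d$ would be at vertical distance $g_J$ from the innermost edge of either polygon, and at horizontal distance $\Theta(R_J)$ from its endpoints. It would see only that edge, because $\theta_J=o(\theta_{J-1})$. It would thus add $\Omega(\theta_JR_J^2)$ to the area and $\Omega(\theta_J^2R_J)$ to the perimeter. Both amounts exceed $4\delta$, so neither part can contain it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:reduction}]
Let $m$ be the smallest integer that is at least $k$, is large enough for the estimates above, and satisfies $M\geq2N$. If numbers in $\{1,\dots,N\}$ form an arithmetic progression modulo $M$, then their second differences are multiples of $M$ of absolute value less than $2N$. So they form an arithmetic progression of integers. By Lemma~\ref{le:heights}(iii), the instance is therefore a yes-instance if and only if some $\ell^d$ contains no blocker. The two claims about partitions follow from Lemmas~\ref{le:balance}, \ref{le:complete}, and~\ref{le:sound}.

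We compute each set $H(x)$ by adding one digit at a time and removing duplicates, keeping one digit vector for each height. The heights are rational numbers with $O(\log m)$ bits. The shifts are roots of linear or quadratic equations, which we compute to $O(\log m)$ bits, and we approximate $\tau$ likewise. By Lemma~\ref{le:heights}(i), the size of $P$ and the running time are
\[
\Ot\bigl(k^{b(L+s)+1}\,m^{(b+1)L+(b+24)s+1}\bigr).
\]
As $L\to\infty$, the exponent of $m$ divided by $b(L-s)$ tends to $1+1/b$. Choosing $b>2/\eps$ and then $L$ large enough makes the bound $O(k^CN^{1+\eps})$. Finally, $|P|\geq m$, and $1/\delta$ is at most a constant power of $m$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:many}]
Use the construction for the area, without blockers. By Lemmas~\ref{le:balance} and~\ref{le:complete}, each of the $m^{2bL}$ digit vectors gives a line partition into two sets of area $\tau$. These partitions are distinct, since different vectors use different openings at the first choice stage where they differ. They are optimal by Lemma~\ref{le:sound}. The number of points is $\Ot(m^{(b+1)L+(b+24)s})$, and we choose $b$ and then $L$ large.
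\end{proof}

\section{The area sum}\label{se:sum}

No balancing is needed for the area sum, and a single scale suffices. The next lemma completes the proof of Theorem~\ref{th:fine}.

\begin{lemma}
From an instance of \Prog{} we can construct, in $O(kN)$ time, a point set $P$ in the unit square such that the following holds with $h:=1/(8N+8)$. For a yes-instance, some line partition has area sum $1-2h$. For a no-instance, every partition has area sum at least $1-3h/2$.
\end{lemma}

\begin{proof}
On the top and bottom sides of the square we place a point at every multiple of $h$. On the vertical line $x=x_\kappa:=(\kappa-1)/(k-1)$, for $1\leq\kappa\leq k$, we place a point at every multiple of $h$ in $[0,1]$, except at the heights $8hn$ with $n\in X_\kappa$. Each omitted point leaves an \emph{opening} of length $2h$. A progression gives a line through the centers of $k$ openings. The two hulls it defines cover the square except for a strip of area $2h$.

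Conversely, let $(A,B)$ be a partition with area sum less than $1-3h/2$. We use the fact that the length of the cross-section of a convex set is a concave function of the position of the cutting line, on the range where the line meets the set.

Suppose both parts meet both horizontal sides. Then the total length of the two horizontal cross-sections is concave on $[0,1]$ and at least $1-h$ at both ends. So the area sum is at least $1-h$, a contradiction. By symmetry we may therefore assume that $B$ contains all points of the bottom side.

Next suppose that some part misses a vertical side, say the left one. Then $B$ contains all points of that side, so it contains three corners of the square. The fourth corner is in $A$, as otherwise $B$ has area $1$. Let $p$ and $q$ be the distances from this corner to the nearest points of $B$ on the top side and on the right side. Then $A$ has points on these sides at distances $p'\in[p-h,p)$ and $q'\in[q-2h,q)$ from the corner. The area sum is at least $1-pq/2+p'q'/2\geq1-3h/2$, again a contradiction.

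So both parts meet both vertical sides, and the total length $W(x)$ of the two vertical cross-sections is concave on $[0,1]$. It is at least $1-2h$ at both ends. If $W(x_\kappa)\geq1-h$ for some $\kappa$, then $\int_0^1W\geq1-3h/2$. Hence at each $x_\kappa$ the two cross-sections are separated by a gap longer than $h$. This gap lies in an opening, whose center we call $y_\kappa$.

Let $f_A$ be the lower boundary of $\ch(A)$ and $f_B$ the upper boundary of $\ch(B)$. Then
\[
y_\kappa-h\leq f_B(x_\kappa)<f_A(x_\kappa)\leq y_\kappa+h .
\]
As $f_A$ is convex and $f_B$ is concave, we get $|y_{\kappa-1}-2y_\kappa+y_{\kappa+1}|<4h$ for $1<\kappa<k$. These second differences are multiples of $8h$, so they vanish. Thus the numbers $y_\kappa/(8h)\in X_\kappa$ form an arithmetic progression.
\end{proof}

\section{Concluding remarks}

Among the four problems of Mitchell and Wynters, only the perimeter sum has a truly subquadratic algorithm, provided that \Prog{} is hard in the sense of Theorem~\ref{th:fine}. For the two min-max problems with arbitrary partitions, Theorem~\ref{th:np} excludes polynomial time under the sole assumption that $\mathrm{P}\neq\mathrm{NP}$. The bounds for line partitions and for the area sum remain conditional, and it would be valuable to derive them from other assumptions as well.

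Our NP-hardness proofs use coordinates with polynomially many bits, so they establish only weak NP-hardness. For coordinates with $O(\log n)$ bits we have only the quadratic bound of Theorem~\ref{th:fine}. The exponent for the area sum over arbitrary partitions also remains open: it lies between our conditional lower bound of $2$ and the upper bound of $4$ due to Bae et al.~\cite{bae}.

\end{document}
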